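\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\newtheorem*{thm*}{Theorem}
\newtheorem*{prop*}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\sO}{\mathscr{O}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Kb}{\overline{K}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Hom}{Hom}
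\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cous}{Cous}
\DeclareMathOperator{\gr}{gr}
\newcommand{\pr}{\mathrm{pr}}

\begin{document}
\title[$E_1$-degeneration and motives]{On $E_1$-degeneration and the motive of the generic fiber of a semistable family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the logarithmic Hodge to de Rham spectral sequence of the special fiber of a semistable family in residue characteristic $p$ is a functor of the mod $p$ Chow motive of the geometric generic fiber. This extends a theorem of Sheng and Shentu from admissible blow-ups to arbitrary correspondences, and does not assume resolution of singularities. We deduce that $E_1$-degeneration is a stable birational invariant of the generic fiber in dimension at most three, a bound which is sharp; that it is a derived invariant in dimension $d$ when $p>2d+1$; and that it holds, whatever the ramification, when $p$ is large in terms of the dimension and degree of the generic fiber. In contrast, every semistable family of relative dimension at least two can be blown up in its special fiber so that the logarithmic de Rham complex does not decompose.
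\end{abstract}
\maketitle

\section{Introduction}
Let $R$ be a discrete valuation ring with uniformizer $\pi$, fraction field $K$ and residue field $k$ of characteristic $p>0$, and put $S=\Spec(R)$. The field $K$ may have characteristic $0$ or $p$. A \emph{semistable family} is a regular proper flat $S$-scheme $X$ whose generic fiber is smooth and whose special fiber $X_0$ is a reduced normal crossing divisor. The special fiber underlies a log smooth scheme $\mathbf{X}_0$ over the standard log point $\mathbf{k}$, and has a spectral sequence
\begin{equation}\label{ss}
E_1^{i,j}(\mathbf{X}_0)=H^j(X_0,\Omega^i_{\mathbf{X}_0/\mathbf{k}})\Longrightarrow H^{i+j}_{dR}(\mathbf{X}_0/\mathbf{k}).
\end{equation}
We say that $X$ \emph{satisfies $E_1$-degeneration} if all its differentials vanish. Extending $R$ does not affect this property, so we assume throughout that $R$ is complete, that $k$ is algebraically closed, and that the generic fibers of our families are geometrically connected.

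In residue characteristic zero the spectral sequence degenerates, by work going back to Steenbrink \cite{Ste}. It also degenerates for smooth families of relative dimension at most $p$ over $W(k)$ \cite{DI}. Over ramified rings it need not, even for smooth families of surfaces \cite{Lang}. This paper is concerned with the following question.

\begin{prob}\label{problem}
How much of the generic fiber must one know to decide whether $X$ satisfies $E_1$-degeneration?
\end{prob}

Sheng and Shentu call a blow-up \emph{admissible} if its center is regular, lies in the special fiber and has normal crossings with it. Their main theorem is the following.

\begin{thm}[{Sheng--Shentu \cite[Theorem 2.1]{SS}}]
If $X\to Z$ is an admissible blow-up between semistable families, then $X$ satisfies $E_1$-degeneration if and only if $Z$ does.
\end{thm}

They conjecture that any two semistable models of a variety are connected by such blow-ups and their inverses \cite[Conjecture 2.4]{SS}. Assuming functorial resolution of singularities over $\Z$, they conclude that $E_1$-degeneration depends only on the isomorphism class of the generic fiber \cite[Corollary 2.5]{SS}.

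Several related independence statements are known unconditionally. \v{C}esnavi\v{c}ius and Koshikawa \cite{CK} show that the logarithmic de Rham lattice of a $p$-adic semistable family is functorial in the generic fiber, provided that the cohomology has no torsion. Merici, R\"ulling and Saito \cite{MRS} construct birationally invariant lattices in the cohomology of the structure sheaf. Annala, Hoyois and Iwasa \cite{AHI} and Annala and Pstr\k{a}gowski \cite{AP} show that the logarithmic cohomology of a smooth projective scheme with a relative strict normal crossing divisor depends only on the open part.

We show that much less than the isomorphism class of the generic fiber is needed. Write $h(V)$ for the Chow motive of a smooth proper variety $V$ with coefficients in $\F_p$.

\begin{thm*}[Theorem \ref{thm_main} and Corollary \ref{cor_main}]
Correspondences between generic fibers act functorially on the Hodge filtered logarithmic de Rham cohomology complexes of semistable families. If $X,Y_1,\dots,Y_s$ are semistable families and $h(X_{\Kb})$ is a direct summand of $\bigoplus_a h(Y_{a,\Kb})(n_a)$, then the spectral sequence $E_r^{i,j}(\mathbf{X}_0)$ is a direct summand of
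$$\bigoplus_a E_r^{i+n_a,\,j+n_a}(\mathbf{Y}_{a,0}).$$
The whole spectral sequence \eqref{ss} depends only on $h(X_{\Kb})$.
\end{thm*}

There is no condition on $p$, the dimension, the ramification or the torsion. The graph of an isomorphism gives \cite[Corollary 2.5]{SS} without its hypothesis. Other correspondences allow the generic fiber to change, and lead to three answers to Problem \ref{problem}.

\begin{thm*}[Theorems \ref{thm_birational}, \ref{thm_derived} and \ref{thm_large}, Proposition \ref{prop_four}]
Consider semistable families $X$ of relative dimension $d$.
\begin{enumerate}
\item If $d\leq 3$, then $E_1$-degeneration depends only on the stable birational class of $X_{\Kb}$. For every $d\geq4$ it fails to be a birational invariant.
\item If $X_{\Kb}$ is projective and $p>2d+1$, then $E_1$-degeneration depends only on the $\Kb$-linear derived category $D^b(X_{\Kb})$.
\item There is a constant $p_0(d,\delta)$, independent of $R$, such that $E_1$-degeneration holds whenever $X_{\Kb}$ has a projective embedding of degree at most $\delta$ and $p>p_0(d,\delta)$.
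\end{enumerate}
\end{thm*}

For instance, every semistable family of stably rational threefolds satisfies $E_1$-degeneration, for every $p$. We do not claim that the bound in (2) is optimal, and the constant in (3) is not made explicit.

The second theme of \cite{SS} is \emph{DR-decomposability}, the property that $\tau_{<p}F_*\Omega^\bullet_{\mathbf{X}_0/\mathbf{k}}$ is the direct sum of its shifted cohomology sheaves. Sheng and Shentu give examples in which an admissible blow-up destroys it. In fact this can be done to every family of relative dimension at least two; for curves the property always holds.

\begin{prop*}[Proposition \ref{prop_indec}]
Every semistable family of relative dimension at least two is transformed by a sequence of admissible blow-ups into a semistable family whose special fiber is not DR-decomposable.
\end{prop*}

We also show that \cite[Conjecture 2.4]{SS} is false as stated (Proposition \ref{prop_conj}).

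For smooth families, our main theorem follows from specialization of cycles \cite[\S20.3]{Ful} and the usual cycle class. For semistable families the closures of two cycles may meet badly in the special fiber, and one has to show that the vertical excess contributes nothing. We do this by proving that the logarithmic form attached to a symbol on a subvariety of the generic fiber has no residue along the special fiber (Lemma \ref{lem_key}). The use of correspondences and cohomology with supports in place of resolution is due to Chatzistamatiou and R\"ulling \cite{CR}; Godfrey \cite{God} extended it to normal crossing pairs over a perfect field. Other ways of passing from cycles or $K$-theory of the generic fiber to a semistable model appear in \cite{BBG,BLMP}.

Section 2 proves the main theorem, and Section 3 derives the three criteria. Section 4 contains the examples. The Appendix collects the facts on log smooth schemes and cycle classes used in Section 2.

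\section{An $E_1$-degeneration theorem for correspondences}
We need two larger classes of schemes (Definition \ref{def_model}). A \emph{model} is a scheme $W$ that is log smooth over $S$ for the log structures given by the special fibers. We write $\Omega^\bullet_W$ for its relative logarithmic de Rham complex. A \emph{weakly semistable family} is a proper model with reduced special fiber. Weakly semistable families are closed under products and under finite extensions of $R$, and the latter do not change \eqref{ss}.

Let $DF(R)$ be the derived category of finitely filtered complexes of $R$-modules. For an object $C$, define $C\{n\}$ by $F^i(C\{n\})=F^{i+n}C[2n]$. For a model $W$ and a closed subset $Z\subset W$, put
$$\HH(W)=R\Gamma(W,\Omega_W^{\geq\bullet})\in DF(R),\qquad A^c_Z(W)=H^{2c}_Z(W,\Omega_W^{\geq c}).$$
We omit $Z$ when $Z=W$, so that $A^c(W)=\Hom_{DF(R)}(R,\HH(W)\{c\})$. A \emph{correspondence of degree $n$} from $V$ to $V'$, for smooth proper varieties $V$ and $V'$, is an element of $\CH^{\dim V+n}(V\times V')$.

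\begin{thm}\label{thm_main}
Let $X$ and $Y$ be weakly semistable families over $S$. Every correspondence $\gamma$ of degree $n$ from $X_K$ to $Y_K$ induces a morphism
$$\gamma_*:\HH(X)\to\HH(Y)\{n\}$$
in $DF(R)$. This construction is additive, and is compatible with composition, identities, external products and finite extensions of $R$.
\end{thm}

We first define push-forward maps. Let $X$ have relative dimension $d$, and let $X'\to X$ be a log modification with $X'$ a regular model. By \eqref{eq_logmod} and Lemma \ref{lem_dualizing} we have $H^d(X,\Omega^d_X)=H^d(X',\Omega^d_{X'})$ and $\Omega^d_{X'}\subset\omega_{X'/S}$. Hence the trace of $X_K$ maps $H^d(X,\Omega_X^d)$ into $R$. It kills the image of $H^d(X,\Omega_X^{d-1})$, and so defines a map $H^{2d}(\HH(X))\to R$. Since $\HH(X)$ has no cohomology above degree $2d$ and $F^{d+1}\HH(X)=0$, we obtain
$$\textstyle\int_X:\HH(X)\to R\{-d\}.$$
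The K\"unneth map $\HH(X)\otimes^L_R\Omega_Y^\bullet\to R\pr_{2*}\Omega^\bullet_{X\times_SY}$ is a filtered quasi-isomorphism, as one sees on graded pieces. Thus $\int_X\otimes 1$ gives a filtered morphism $R\pr_{2*}\Omega^\bullet_{X\times_SY}\to\Omega^\bullet_Y\{-d\}$, and hence maps
$$\pr_{2*}:\HH(X\times_SY)\to\HH(Y)\{-d\},\qquad \pr_{2*}:A^c_Z(X\times_SY)\to A^{c-d}_{\pr_2(Z)}(Y).$$

The theorem rests on the following integral cycle class.

\begin{prop}\label{prop_key}
Let $W$ be a model, $\zeta$ a cycle of codimension $c$ on $W_K$, and $Z\subset W$ the closure of its support.
\begin{enumerate}
\item The usual cycle class of $\zeta$ on $W_K$ extends uniquely to $A^c_Z(W)$. Its image $\cl(\zeta)\in A^c(W)$ depends only on the class of $\zeta$ in $\CH^c(W_K)$.
\item On weakly semistable families, $\cl$ commutes with external products, finite extensions of $R$, and push-forward along projections.
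\item For every $S$-morphism $f:X\to Y$ of weakly semistable families, $f^*\circ\cl=\cl\circ f_K^*$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Put $\gamma_*=\pr_{2*}(\cl(\gamma)\cup\pr_1^*(-))$. Cup products and intersection products are both obtained by restricting an external product to the diagonal, so $\cl$ is a ring homomorphism by Proposition \ref{prop_key}. For composable correspondences the proposition therefore gives
$$\cl(\gamma'\circ\gamma)=\pr_{13*}\bigl(\pr_{12}^*\cl(\gamma)\cup\pr_{23}^*\cl(\gamma')\bigr).$$
By the K\"unneth formula, this implies $(\gamma'\circ\gamma)_*=\gamma'_*\gamma_*$. Compatibility with external products and with extensions of $R$ follows from part (2).

It remains to show that the idempotent $\Delta_*$ defined by the diagonal is the identity. The class of $\Delta$ has support on the diagonal $\iota:X\to X\times_SX$. Multiplication by it is therefore a morphism
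$$\iota_*\Omega_X^\bullet=\pr_1^{-1}\Omega_X^\bullet\otimes_R\iota_*R\longrightarrow\Omega^\bullet_{X\times_SX}\{d\}$$
in the filtered derived category of sheaves of $R$-modules. Apply $R\pr_{2*}$ and compose with $\int_X\otimes1$. The result is a filtered endomorphism of $\Omega_X^\bullet$ that induces $\Delta_*$. Its $i$-th graded piece is an endomorphism of the sheaf $\Omega^i_X$. It is the identity on $X_K$ by \S\ref{sec_usual}, hence on $X$ because $\Omega^i_X$ has no $\pi$-torsion. So $\Delta_*$ is an isomorphism. Being idempotent, it is the identity.
\end{proof}

In the next lemma we use the notation of \S\ref{sec_supports} and \S\ref{sec_usual}.

\begin{lem}\label{lem_key}
Let $W$ be a regular model, $z\in W_K$ a point of codimension $q$, and $y\in W_0$ a point of codimension $q+1$ in $W$ lying on the closure $Z$ of $z$. For all $f_1,\dots,f_r\in\kappa(z)^*$, where $r\geq0$, the element
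$$[z;f_1,\dots,f_r]\in H^q_z(\Omega_W^{q+r})$$
extends to $H^q_Z(\Spec\sO_{W,y},\Omega_W^{q+r})$. Equivalently, its Cousin boundary at $y$ is zero.
\end{lem}

\begin{proof}
The element is zero unless $\kappa(z)$ is separable over $K$, so assume that it is. Let $n=\dim W_K$ and $m=n-q$, and let $I$ be the ideal of $(W_0)_{\rm red}$. Lemma \ref{lem_dualizing}(2) shows that the wedge product is a perfect pairing
$$\Omega_W^{q+r}\times\pi^{-1}I\,\Omega_W^{m-r}\to\omega_{W/S}.$$
Taking stalks at $y$, we obtain
\begin{equation}\label{eq_ext}
\Ext^q_{\sO_{W,y}}(\sO_{Z,y},\Omega^{q+r}_{W,y})=\Hom_{\sO_{W,y}}(\pi^{-1}I\,\Omega^{m-r}_{W,y},\ \omega_{Z/S,y}).
\end{equation}
Our element is killed by the maximal ideal at $z$, so it lies in the localization of the left side at $z$. Up to sign, it corresponds to the map
$$\beta\longmapsto\dlog f_1\wedge\dots\wedge\dlog f_r\wedge\beta|_Z\ \in\ \Omega^m_{\kappa(z)/K}.$$
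It suffices to show that this map takes values in $\omega_{Z/S,y}$, since the left side of \eqref{eq_ext} maps to the required local cohomology group.

Let $B$ be a local ring of the normalization of $Z$ at a point above $y$. It is a discrete valuation ring; let $\varpi$ be a uniformizer. Then $IB\subset\varpi B$. Moreover $\Omega^1_{W,y}$ is generated by forms $\dlog g$ with $g$ invertible in $\sO_{W,y}[1/\pi]$. So every value of our map is a $B$-linear combination of forms
$$\pi^{-1}\varpi\dlog g_1\wedge\dots\wedge\dlog g_m,\qquad g_i\in\kappa(z)^*.$$
These lie in $\omega_{B/R}$ by Lemma \ref{lem_dualizing}(1). The intersection of the modules $\omega_{B/R}$ is the dualizing module of the normalization of $\sO_{Z,y}$, and this is contained in $\omega_{Z/S,y}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_key}]
Uniqueness in (1) is Lemma \ref{lem_purity}. We prove the rest in five steps.

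\smallskip
\textbf{Step 1: existence.} Suppose first that $W$ is a regular model. Compose the map \eqref{eq_gersten} for $W_K$ with the inclusion
$$\Cous^q(W_K,\Omega^c)\subset\Cous^q(W,\Omega^c_W)$$
that puts zero at the points of $W_0$. By Lemma \ref{lem_key}, the composite is a morphism of complexes. Its image is killed by the de Rham differential, which acts on each summand separately. So it defines a morphism from $G^\bullet(W_K,c)[-c]$ to the total complex of $\Cous^\bullet(W,\Omega_W^{\geq c})$. The cycle $\zeta$ goes to a cocycle supported on $Z$, and a cycle rationally equivalent to zero goes to a coboundary. This proves (1) for $W$.

In general, choose a log modification $\rho:W'\to W$ with $W'$ a regular model. By \eqref{eq_logmod},
\begin{equation}\label{eq_supp}
\rho^*:A^c_Z(W)\xrightarrow{\ \sim\ }A^c_{\rho^{-1}Z}(W'),
\end{equation}
and likewise without supports. Transporting the class from $W'$ proves (1) for $W$.

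\smallskip
\textbf{Step 2: identities detected on the generic fiber.} Each assertion of (2) compares two classes of some codimension $c$ whose supports lie in a horizontal closed set of codimension at least $c$. The sets in question are $Z\times_SZ'$, the base change of $Z$, and $\pr_2(Z)$. The classes agree on the generic fiber by \S\ref{sec_usual}, so they agree by Lemma \ref{lem_purity}. This proves (2).

Call a morphism $f$ of models \emph{good} if $f^*\circ\cl=\cl\circ f_K^*$. Composites of good morphisms are good. A flat morphism is good by the argument just given, because $f^{-1}(Z)$ is again horizontal of codimension at least $c$. A log modification $\rho$ is good: the class of $\zeta$ upstairs corresponds under \eqref{eq_supp} to an element of $A^c_Z(W)$ extending the usual class, and this element is unique. Finally, $f$ is good if $f\rho$ is good for some log modification $\rho$, because $\rho^*$ is injective.

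\smallskip
\textbf{Step 3: restriction to a divisor.} Let $V$ be a regular model, let $M\to V\times\PP^1$ be smooth and separated, and let $i:N\to M$ be the fiber over $\infty$. Let $\zeta$ be an integral subvariety of $M_K$ of codimension $c$, not contained in $N_K$. We claim that
\begin{equation}\label{eq_div}
i^*\cl(\zeta)=\cl(\zeta\cdot N_K).
\end{equation}
Let $z$ be the generic point of $\zeta$ and $Z$ its closure in $M$. Both sides come from $A^c_{Z\cap N}(N)$, and $Z\cap N$ has codimension at least $c$ in $N$. By Lemma \ref{lem_purity}, it suffices to compare them at the points $y\in Z\cap N$ of codimension $c$ in $N$. For $y\in N_K$ they agree by \S\ref{sec_usual}.

For $y\in N_0$ the right side is zero at $y$. Let $a\in H^c_Z(\Spec\sO_{M,y},\Omega_M^c)$ be the class of $\zeta$, and let $t$ be a coordinate on $\PP^1$ vanishing at $\infty$. By Lemma \ref{lem_key}, the element $[z;t]$ extends to a class $b\in H^c_Z(\Spec\sO_{M,y},\Omega_M^{c+1})$. We have $dt\wedge a=\pm tb$, since this holds at $z$. Hence $dt\wedge a$ maps to zero in $H^c_y(\Omega_M^{c+1}|_N)$. Wedging with $dt$ factors as
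$$\Omega_M^c|_N\longrightarrow\Omega_N^c\longrightarrow\Omega_M^{c+1}|_N,$$
and the second map is locally split injective. So $i^*a$ is zero at $y$, and \eqref{eq_div} follows.

\smallskip
\textbf{Step 4: sections of smooth morphisms.} Let $V$ be a regular model and $s$ a section of a smooth separated morphism $U\to V$. We show that $s$ is good, by deformation to the normal cone \cite[Chapter 5]{Ful}.

Let $M$ be the blow-up of $U\times\PP^1$ along $s(V)\times\infty$, with the strict transform of $U\times\infty$ removed. It is smooth over $V\times\PP^1$ and has a section $\tilde s$. Over $\A^1$ it is $U\times\A^1$ with the section $s\times1$. Over $\infty$ it is the normal bundle $\nu:N\to V$ with its zero section $s_0$.

Let $\zeta\subset U_K$ be an integral subvariety and $\tilde\zeta$ the closure of $\zeta\times\A^1$ in $M_K$. The class $\tilde s^*\cl(\tilde\zeta)$ has the same restriction to $V\times0$ and $V\times\infty$. Indeed $\HH(\PP^1)=R\oplus R\{-1\}$ and $\Hom(R\{-1\},R)=0$, so the two restriction maps coincide by the K\"unneth formula. The restriction to $V\times0$ is $s^*\cl(\zeta)$, because flat morphisms are good. By the definition of the Gysin map, $\tilde\zeta\cdot N_K$ is rationally equivalent to $\nu_K^*s_K^*\zeta$. So by Step 3 the restriction to $V\times\infty$ is
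$$s_0^*\cl(\tilde\zeta\cdot N_K)=s_0^*\nu^*\cl(s_K^*\zeta)=\cl(s_K^*\zeta).$$

\smallskip
\textbf{Step 5: proof of (3).} Choose log modifications $Y'\to Y$ and $\rho:X'\to X$, with $X'$ and $Y'$ regular models, such that $f$ lifts to $f':X'\to Y'$. To do so, choose $Y'$ first, pull it back to $X$, and resolve. The components of $Y'_0$ define sections $y_j$ of $M_{Y'}/\sO_{Y'}^*$ that generate every stalk.

The product of $X'$ and $Y'$ in the category of fs log schemes over $\mathbf S$ is a log modification of $X\times_SY$. Perform on it the log blow-ups of the ideals $(\pr_1^*f'^*y_j,\ \pr_2^*y_j)$, and let $U$ be the open set where the two generators coincide for every $j$. This is the log product of \cite[\S4.2]{KS}. The projection $U\to X'$ is strict and log smooth, hence smooth, and the graph of $f'$ is a section $s$ of it.

The section $s$ is good by Step 4. The map $U\to Y$ is a composite of an open immersion, log modifications and the flat projection $X\times_SY\to Y$, so it is good by Step 2. Their composite is $f\rho$. Hence $f$ is good.
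\end{proof}

\begin{cor}\label{cor_main}
Let $X,Y_1,\dots,Y_s$ be weakly semistable families over finite extensions of $R$.
\begin{enumerate}
\item If $h(X_{\Kb})$ is a direct summand of $\bigoplus_ah(Y_{a,\Kb})(n_a)$, then the spectral sequence $E_r^{i,j}(\mathbf{X}_0)$ is a direct summand of $\bigoplus_aE_r^{i+n_a,j+n_a}(\mathbf{Y}_{a,0})$. In particular, $X$ satisfies $E_1$-degeneration if all the $Y_a$ do.
\item If $h(X_{\Kb})\simeq h(Y_{1,\Kb})$, then the spectral sequences of $\mathbf{X}_0$ and $\mathbf{Y}_{1,0}$ are isomorphic.
\end{enumerate}
\end{cor}

\begin{proof}
The hypothesis of (1) means that over $\Kb$ there are correspondences $\alpha_a$ of degree $n_a$ from $X$ to $Y_a$, and $\beta_a$ of degree $-n_a$ in the other direction, such that
$$\sum_a\beta_a\circ\alpha_a=\Delta+p\epsilon$$
for some $\epsilon$. The cycles and this relation are defined over a finite extension, which we may take to be $K$. The spectral sequence \eqref{ss} is that of the filtered complex $\HH(X)\otimes^L_Rk$, on which $p\epsilon$ acts as zero. So (1) follows from Theorem \ref{thm_main}, and (2) is proved in the same way.
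\end{proof}

\section{Criteria for $E_1$-degeneration}
\subsection{Stable birational invariance}
We first treat abelian varieties, by the classical Hopf algebra argument. Theorem \ref{thm_main} makes it available even when the group law does not extend to the family.

\begin{prop}\label{prop_abelian}
A weakly semistable family $X$ whose geometric generic fiber is an abelian variety satisfies $E_1$-degeneration.
\end{prop}

\begin{proof}
After a finite extension, $X_K$ is an abelian variety, say of dimension $g$. Put $H^n=\bigoplus_{i+j=n}E_1^{i,j}(\mathbf{X}_0)$. By Theorem \ref{thm_main} and the K\"unneth formula, the diagonal and the group law of $X_K$ make $H=\bigoplus H^n$ a graded commutative Hopf algebra. We have $H^0=k$, and $H^n=0$ for $n>2g$. By semicontinuity, $\dim H^1\geq2g$.

By Borel's theorem \cite[Theorem 7.11]{MM}, the algebra $H$ is a tensor product of algebras with one homogeneous generator each. At least $2g$ of the generators have degree one. The bound on the top degree leaves no room for other generators, or for nonzero squares. Hence
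$$\dim H=2^{2g}=\dim H^*_{dR}(X_K/K)\leq\dim H^*_{dR}(\mathbf{X}_0/\mathbf{k}),$$
which forces degeneration.
\end{proof}

\begin{thm}\label{thm_birational}
Let $X$ and $Y$ be weakly semistable families, with $X$ of relative dimension $d\leq3$. Suppose that there is a dominant morphism from a dense open subset of $Y_{\Kb}$ to $X_{\Kb}$ whose generic fiber has a closed point of degree prime to $p$. If $Y$ satisfies $E_1$-degeneration, then so does $X$.

In particular, in relative dimension at most three, $E_1$-degeneration depends only on the stable birational class of the geometric generic fiber.
\end{thm}

\begin{proof}
We use a decomposition of the diagonal in the manner of Bloch and Srinivas \cite{BS}. Put $V=X_{\Kb}$ and $V'=Y_{\Kb}$. Let $J\subset\CH^d(V\times V)/p$ be spanned by the composites $\beta\circ\alpha$ that pass through the geometric generic fiber of some weakly semistable family satisfying $E_1$-degeneration. Here $\alpha$ may have any degree, and the family may be defined over a finite extension of $R$. Then $J$ is a two-sided ideal, stable under transposition. By Corollary \ref{cor_main} it suffices to prove that $\Delta\in J$.

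Let $\alpha\subset V\times V'$ be the closure of the given closed point, and let $m$ be the degree of that point. Let $\beta\subset V'\times V$ be the closure of the graph of the given morphism. Over the generic point of the first factor, $\beta\circ\alpha$ equals $m\Delta$. Thus
$$m\Delta=\beta\circ\alpha+\zeta,$$
with $\zeta$ supported on $D\times V$ for a proper closed subset $D\subset V$. Modulo $J$ we have $m\Delta\equiv\zeta\equiv\zeta^t$, and so $m^2\Delta\equiv\zeta^t\circ\zeta$. The last class is supported on $D\times D$. Since $p\nmid m$, it remains to show that every integral subvariety $C\subset D\times D$ of dimension $d$ has its class in $J$.

Let $D_1$ and $D_2$ be the two projections of $C$. If $C=D_1\times D_2$, then $C$ passes through a point, so it lies in $J$. Otherwise
$$d<\dim D_1+\dim D_2\leq2d-2.$$
Then $d=3$, both $D_i$ are surfaces, and $C$ is a divisor on $D_1\times D_2$ dominating both factors. Choose resolutions $\tilde D_i\to D_i$, and let $\tilde C\subset\tilde D_1\times\tilde D_2$ be the strict transform of $C$. As a correspondence, $C$ is the composite of the pull-back to $\tilde D_1$, the divisor $\tilde C$, and the push-forward from $\tilde D_2$.

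Every divisor class on $\tilde D_1\times\tilde D_2$ is a sum of classes pulled back from $\tilde D_1$, from $\tilde D_2$, and from the product of the two Albanese varieties. Correspondences of the first two kinds pass through a point, and those of the third kind pass through an abelian variety. After a finite extension, every abelian variety is the generic fiber of a semistable family \cite[Theorem 4.6]{Kun}. So $C\in J$ by Proposition \ref{prop_abelian}.

For the last assertion, suppose that $V\times\PP^a$ is birational to $V'\times\PP^b$. Apply the first assertion to $X$ and $Y\times\PP^b$, and then exchange the roles of $X$ and $Y$.
\end{proof}

\subsection{Derived invariance}
Orlov \cite{Orl2} compared derived categories with rational motives through the Chern character. To keep $p$ out of the denominators we use Adams operations instead. Recall that every equivalence between the derived categories of smooth projective varieties is a Fourier--Mukai functor \cite{Orl1}.

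\begin{thm}\label{thm_derived}
Let $X$ and $Y$ be weakly semistable families with projective generic fibers of dimensions $d$ and $d'$, and assume $p>d+d'+1$. Suppose that there is a fully faithful Fourier--Mukai functor $D^b(X_{\Kb})\to D^b(Y_{\Kb})$. If $Y$ satisfies $E_1$-degeneration, then so does $X$.
\end{thm}

\begin{proof}
Put $V=X_{\Kb}$ and $V'=Y_{\Kb}$. In this proof, Grothendieck groups and Chow groups have coefficients in $\Z_{(p)}$. The kernels of the functor and of its adjoint give classes $a\in K_0(V\times V')$ and $b\in K_0(V'\times V)$ with $b\circ a=[\sO_\Delta]$.

Choose a positive integer $\ell$ that is a primitive root modulo $p$. For smooth projective varieties $V_1$ and $V_2$, define an operator on $K_0(V_1\times V_2)$ by
$$\Psi(x)=\psi^\ell(x)\cdot\pr_1^*\theta^\ell(\Omega^1_{V_1})^{-1},$$
where $\psi^\ell$ is the Adams operation and $\theta^\ell$ is Bott's class. The Adams--Riemann--Roch theorem \cite[V.7.6]{FL} gives $\Psi(y\circ x)=\Psi(y)\circ\Psi(x)$. The operation $\psi^\ell$ preserves the filtration $F^c$ by codimension of support, and acts on $\gr^c$ by $\ell^c$ \cite[\S5]{GS}. Hence $\Psi$ acts on $\gr^c$ by $\ell^{c-\dim V_1}$. In particular, $\Psi$ is an automorphism of the ring $(K_0(V\times V),\circ)$, and so it fixes $[\sO_\Delta]$.

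Since $d+d'<p-1$, the numbers $\ell^n$ with $-d\leq n\leq d'$ are distinct modulo $p$. We can therefore decompose $a$ and $b$ into eigenvectors:
$$a=\sum_{n=-d}^{d'}a_n,\qquad b=\sum_{m=-d'}^{d}b_m.$$
Here $a_n\in F^{d+n}$ has eigenvalue $\ell^n$, and $b_m\in F^{d'+m}$ has eigenvalue $\ell^m$. The composite $b_m\circ a_n$ has eigenvalue $\ell^{m+n}$, with $|m+n|\leq d+d'$. The operator
$$\prod_{0<|j|\leq d+d'}\frac{\Psi-\ell^j}{1-\ell^j}$$
is defined over $\Z_{(p)}$. Applying it to $b\circ a=[\sO_\Delta]$ gives
$$\sum_nb_{-n}\circ a_n=[\sO_\Delta].$$

For smooth projective varieties, the natural map $\CH^c\to\gr^cK_0$ is surjective and is compatible with products, pull-backs and push-forwards. Its kernel is killed by $(c-1)!$ for $c\geq1$, and is zero for $c=0$ \cite[Examples 15.1.5 and 15.3.6]{Ful}. Lift the leading terms of $a_n$ and $b_{-n}$ to correspondences $\alpha_n$ and $\beta_{-n}$ of degrees $n$ and $-n$. As $p>d$, we get $\sum_n\beta_{-n}\circ\alpha_n=\Delta$ in $\CH^d(V\times V)$. Thus $h(V)$ is a direct summand of $\bigoplus_nh(V')(n)$, and Corollary \ref{cor_main} applies.
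\end{proof}

\subsection{Large residue characteristic}
In the next theorem only the generic fiber is bounded. The ramification of $R$ and the number of components of $X_0$ are arbitrary, so the families $X$ cannot be spread out together.

\begin{thm}\label{thm_large}
For all $d$ and $\delta$ there is an integer $p_0(d,\delta)$ with the following property. Let $R$ have residue characteristic $p>p_0(d,\delta)$. Let $X$ be a weakly semistable family over $R$ of relative dimension $d$, such that $X_{\Kb}$ has a projective embedding of degree at most $\delta$. Then $X$ satisfies $E_1$-degeneration, and all the $R$-modules $H^j(X,\Omega_X^i)$ are free.
\end{thm}

\begin{proof}
The varieties in question form a bounded family \cite[XIII, 6.11]{SGA6}. So there is a smooth projective morphism $\mathcal V\to T$ with geometrically connected fibers, with $T$ of finite type over $\Z$, such that each $X_{\Kb}$ is the fiber over a $\Kb$-point of $T$. We prove the assertion for the fibers of any such morphism, by induction on $\dim T_\Q$. We may invert an integer, stratify $T$, and replace $T$ by a scheme of finite type that surjects onto it. It therefore suffices to treat some dense open subset of $T$, when $T$ is integral and has geometrically integral generic fiber over $\Lambda=\sO_F[1/N]$, for a number field $F$.

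Compactify the family over $\overline\Q$ and apply weak semistable reduction \cite[Theorem 0.3]{AK}. We obtain a smooth proper variety $B$ with a normal crossing divisor, and a proper, log smooth, saturated morphism $g:\mathcal Y\to B$. Over a dense open subset $B^\circ\subset B$ the log structures are trivial, and there are a dominant morphism $B^\circ\to T$ and a morphism
$$\mathcal Y|_{B^\circ}\to\mathcal V\times_TB^\circ$$
that is birational on every fiber. By \cite[Corollary 7.2]{IKN}, the logarithmic Hodge sheaves $R^jg_*\Omega^i_{\mathcal Y/B}$ are locally free, and the relative Hodge to de Rham spectral sequence degenerates.

After enlarging $F$ and $N$, all these data and properties hold over $\Lambda$. The Hodge and de Rham sheaves of $g$ are then locally free and commute with every base change. The image of $B^\circ$ contains a dense open subset $T^\circ\subset T$.

Suppose that $p\nmid N$ and that $X_{\Kb}$ is the fiber over a point of $T^\circ$. After a finite extension of $K$, this point lifts to $B^\circ(K)$, and the corresponding fiber of $\mathcal V$ is isomorphic to $X_K$. The map $\Lambda\to K$ lands in $R$. By properness the point extends to a morphism $S\to B$, which is a morphism of log schemes because it sends the generic point into $B^\circ$. The pull-back $Y$ of $\mathcal Y$ is a weakly semistable family. It has free Hodge cohomology and satisfies $E_1$-degeneration.

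There is a birational morphism $\phi:Y_K\to X_K$, and $\phi_*\circ\phi^*=\Delta$ as correspondences. By Theorem \ref{thm_main}, $\HH(X)$ is a direct summand of $\HH(Y)$. Both conclusions follow.
\end{proof}

\section{Examples}
\subsection{Birational invariance fails in dimension four}
Let $T$ be a smooth projective family of surfaces over $S$ that does not satisfy $E_1$-degeneration. Over $k[[\pi]]$ one can take, for every $p$, the constant family on one of Mumford's surfaces with a non-closed $1$-form \cite{Mum}. In mixed characteristic one can take the examples of Lang \cite{Lang}.

\begin{prop}\label{prop_four}
If such a family $T$ exists over $S$, then for every $d\geq4$ there are smooth projective families $X$ and $Y$ over $S$ of relative dimension $d$, with birational generic fibers, such that $Y$ satisfies $E_1$-degeneration and $X$ does not.
\end{prop}

\begin{proof}
Embed $T$ in $\PP^N_S$ with $N>d$. In a smooth projective variety of dimension at least five, a smooth surface is contained in a smooth hypersurface section of every large degree \cite{KA}. So $T_0$ lies in a smooth complete intersection $Y_0$ of dimension $d$, cut out by equations of large degree. These equations lift to the ideal of $T$. They define a smooth complete intersection $Y\supset T$ over $S$, which satisfies $E_1$-degeneration by \cite[XI, 1.5]{SGA7}. Let $X$ be the blow-up of $Y$ along $T$. Then $h(T_{\Kb})$ is a direct summand of $h(X_{\Kb})(1)$. By Corollary \ref{cor_main}, $X$ does not satisfy $E_1$-degeneration.
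\end{proof}

\subsection{Every family has a DR-indecomposable blow-up}
We use two results of Sheng and Shentu. Put $W_2=W_2(k)$. First, $\mathbf{X}_0$ is DR-decomposable if and only if it has a log smooth lifting to $(\Spec W_2,\,1\mapsto0)$ \cite[Theorem 3.3]{SS}. Second, such a lifting induces compatible liftings of the smooth components of $X_0$ and of their intersections \cite[Lemma 4.1]{SS}. The second fact concerns only the special fiber: \'etale locally the lifting is given by $x_1\cdots x_r=0$ over $W_2$, and the log structure determines the $x_i$ up to order and units. The configuration below was used as an obstruction to lifting by Langer \cite{Langer} and by Achinger and Zdanowicz \cite{AZ}.

\begin{prop}\label{prop_indec}
Let $X$ be a semistable family of relative dimension $d\geq2$. There is a composite $X'\to X$ of admissible blow-ups between semistable families such that $\mathbf{X}'_0$ is not DR-decomposable.
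\end{prop}

\begin{proof}
Blow up a smooth closed point of $X_0$. The exceptional component $E\simeq\PP^d$ meets the rest of the special fiber in a hyperplane. Choose a plane $\Pi\subset E$ and coordinates on it such that no $\F_p$-point of $\Pi$ lies on this hyperplane. Blow up the total space at all $\F_p$-points $x$ of $\Pi$, and then along the strict transforms of all $\F_p$-lines $L$ of $\Pi$, which are now disjoint. Each connected center is admissible and is contained in just one component of the special fiber. So all the families obtained are semistable. Let $X'$ be the last one.

Let $E'$ be the strict transform of $E$. Let $G_x$ and $G_L$ be its intersections with the components lying over $x$ and $L$. Suppose that $\mathbf{X}'_0$ is DR-decomposable. Then $E'$ lifts to $W_2$, together with the $G_x$, the $G_L$, and the intersections $G_x\cap G_L$ for $x\in L$.

The pull-back of $\sO_E(1)$ lifts as well, since $H^2(E',\sO)=0$. It has no $H^1$ on $E'$, $G_L$, $G_x$ or $G_x\cap G_L$. So the sections of its lifting over these four lifted schemes form free $W_2$-modules, of ranks $d+1$, $2$, $1$ and $1$. Lift the three coordinates of $\Pi$ to the first module. By Nakayama's lemma they generate each of the others. This defines a line in $\PP^2_{W_2}$ lifting each $L$, and a point lifting each $x$. Restriction to the lifting of $G_x\cap G_L$ shows that all incidences are preserved.

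No such lifting of the configuration exists. Call a point of $\PP^2(\Z)$ \emph{fixed} if its image in $\PP^2(W_2)$ is the chosen lifting of its reduction. After a change of coordinates, $(1:0:0)$, $(0:1:0)$, $(0:0:1)$ and $(1:1:1)$ are fixed. A lifted line is determined by two of its points that are distinct modulo $p$, and dually. So $(1:1:0)$ and $(0:1:1)$ are fixed. Suppose that $(n:0:1)$ is fixed. Join it to $(1:1:0)$ and intersect with the line through $(0:1:1)$ and $(1:0:0)$; this shows that $(n+1:1:1)$ is fixed. Join that point to $(0:1:0)$ and intersect with the line through $(0:0:1)$ and $(1:0:0)$; this shows that $(n+1:0:1)$ is fixed. By induction $(p:0:1)$ is fixed, and so it equals $(0:0:1)$ in $\PP^2(W_2)$. This is a contradiction.
\end{proof}

\subsection{Semistable factorization fails}
Conjecture 2.4 of \cite{SS} asserts that every isomorphism between the generic fibers of two semistable families is a composite of admissible blow-ups and their inverses, with all intermediate families semistable.

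\begin{prop}\label{prop_conj}
This conjecture is false in relative dimension two.
\end{prop}

\begin{proof}
Let $C$ be a semistable family of curves whose special fiber consists of two smooth curves $C_1$ and $C_2$ of positive genus meeting at one point. Put $D_{ij}=C_i\times C_j$. The scheme $C\times_SC$ has one singular point, with equations $xy=zw=\pi$. Let $X$ and $Y$ be its blow-ups along $D_{11}$ and $D_{12}$ respectively.

Say $D_{11}=\{x=z=0\}$. One chart of $X$ is given by $z=xs$, $y=sw$ and $xsw=\pi$, and the other is symmetric. So $X$ is semistable. In $X$ the strict transforms of $D_{11}$ and $D_{22}$ meet, while those of $D_{12}$ and $D_{21}$ are disjoint. Likewise $Y$ is semistable, and in $Y$ the strict transforms of $D_{11}$ and $D_{22}$ are disjoint.

Now consider an admissible blow-up between semistable families. We may take its center to be connected and of codimension at least two. The exceptional divisor is uniruled, so the blow-up induces a bijection between the non-uniruled components of the two special fibers. The multiplicity of the exceptional divisor is the number of branches of the special fiber containing the center, so this number is one. Hence the center contains no component of the double locus. Two components therefore meet if and only if their strict transforms do.

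The $D_{ij}$ are not uniruled. Along any chain as in the conjecture, starting at $X$, the components $D_{11}$ and $D_{22}$ thus persist and continue to meet. So no chain inducing the identity of $C_K\times C_K$ ends at $Y$.
\end{proof}

The example works in residue characteristic zero as well. It does not contradict weak factorization \cite{AT}, where the intermediate special fibers may be non-reduced.

\appendix
\section{Preliminaries on log smooth models and cycle classes}
\subsection{Models}
Let $\mathbf S$ be $S$ with the log structure given by its closed point.

\begin{defn}\label{def_model}
A \emph{model} is a separated fs log scheme $W$ of finite type, log smooth over $\mathbf S$, whose log structure is trivial on $W_K$. It is a \emph{regular model} if $W$ is regular and $(W_0)_{\rm red}$ is a strict normal crossing divisor. It is a \emph{weakly semistable family} if $W$ is proper, $W_0$ is reduced and $W_K$ is geometrically connected.
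\end{defn}

A model is log regular. So it is normal, Cohen--Macaulay and flat over $S$, and its log structure consists of the functions invertible on $W_K$ \cite[4.1, 8.2, 11.6]{Kat}. Hence every $S$-morphism between models is a morphism of log schemes in a unique way. The sheaves $\Omega_W^i=\Omega^i_{W/\mathbf S}$ are locally free.

By a \emph{log modification} we mean a composite $\rho:W'\to W$ of log blow-ups. Then $W'$ is a model with the same generic fiber. We have $\rho^*\Omega_W^i=\Omega_{W'}^i$ and $R\rho_*\sO_{W'}=\sO_W$ \cite[11.3]{Kat}, so
\begin{equation}\label{eq_logmod}
R\rho_*\Omega^i_{W'}=\Omega^i_W.
\end{equation}
Every model has a log modification that is a regular model \cite[10.4]{Kat}, \cite[\S5]{Niz}.

The special fiber of a model is reduced if and only if $W\to\mathbf S$ is saturated \cite[Theorem II.4.2]{Tsu}. For saturated morphisms, fiber products of fs log schemes agree with fiber products of the underlying schemes. So weakly semistable families are closed under products and finite extensions of $R$, and $\Omega^\bullet$ is compatible with both.

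\subsection{Cohomology with supports}\label{sec_supports}
A locally free sheaf $\mathscr E$ on a model $W$ is resolved by its Cousin complex \cite[IV.2]{Har}. This is a complex of flasque sheaves with global sections
$$\Cous^q(W,\mathscr E)=\bigoplus_{\operatorname{codim}z=q}H^q_z(\mathscr E).$$
It is functorial for maps of abelian sheaves, in particular for the de Rham differential. We call a closed subset of $W$ \emph{horizontal} if it is the closure of its generic fiber.

\begin{lem}\label{lem_purity}
Let $Z\subset W$ be closed of codimension at least $c$. Then $A^c_Z(W)$ injects into the direct sum of the groups $H^c_z(\Omega_W^c)$, where $z$ runs over the points of $Z$ of codimension $c$ in $W$. If $Z$ is horizontal, an element of $A^c_Z(W)$ is determined by its restriction to $W_K$.
\end{lem}

\begin{proof}
The Cousin complexes with support in $Z$ vanish in degrees below $c$. So the total complex computing the cohomology of $\Omega_W^{\geq c}$ with support in $Z$ begins in degree $2c$, with the stated direct sum. If $Z$ is horizontal, all the points $z$ lie in $W_K$.
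\end{proof}

\subsection{The usual cycle class}\label{sec_usual}
Let $V$ be smooth over $K$. Let $z\in V$ be a point of codimension $q$, with regular parameters $t_1,\dots,t_q$. For $f_1,\dots,f_r\in\kappa(z)^*$ with lifts $\tilde f_i\in\sO_{V,z}^*$, we write $[z;f_1,\dots,f_r]\in H^q_z(\Omega_V^{q+r})$ for the \v{C}ech class of
$$\frac{dt_1\wedge\dots\wedge dt_q\wedge\dlog\tilde f_1\wedge\dots\wedge\dlog\tilde f_r}{t_1\cdots t_q}.$$
It is zero if $\kappa(z)$ is inseparable over $K$, because then $dt_1\wedge\dots\wedge dt_q$ vanishes at $z$.

The Gersten complex $G^q(V,c)=\bigoplus_{\operatorname{codim}z=q}K^M_{c-q}(\kappa(z))$ is the Cousin complex of the Milnor $K$-sheaf $\mathscr K^M_c$ \cite{Ker}. So $\dlog:\mathscr K_c^M\to\Omega_V^c$ induces a morphism of complexes
\begin{equation}\label{eq_gersten}
G^\bullet(V,c)\to\Cous^\bullet(V,\Omega_V^c),\qquad\{f_1,\dots,f_r\}_z\mapsto\pm[z;f_1,\dots,f_r],
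\end{equation}
whose image is killed by the de Rham differential. In degree $c$ it gives the usual class of a cycle, with support on that cycle.

With the standard signs, these classes commute with field extensions, flat pull-backs, external products, proper intersections with smooth divisors, and proper push-forwards. The class of the diagonal acts as the identity on the sheaves $\Omega_V^i$. For a perfect field see \cite[\S\S2--3]{CR}. The general case follows by extension of scalars to $\Kb$. Indeed, an integral subvariety that is not geometrically reduced acquires multiplicities divisible by the characteristic of $K$, so its class is zero over both fields.

\subsection{Dualizing sheaves}
Let $Z$ be an integral flat $S$-scheme of finite type whose function field $L$ is separable of transcendence degree $m$ over $K$. The relative dualizing sheaf $\omega_{Z/S}$ is a subsheaf of the constant sheaf $\Omega^m_{L/K}$, and it contains the direct image of the dualizing sheaf of the normalization. Suppose that $Z$ is closed of codimension $q$ in a regular flat $S$-scheme $W$ with smooth generic fiber. Then $\omega_{Z/S}=\mathscr{E}xt^q(\sO_Z,\omega_{W/S})$, and at the generic point a form $\beta$ corresponds to $\pm\,dt_1\wedge\dots\wedge dt_q\wedge\beta/(t_1\cdots t_q)$. See \cite[III]{Har}.

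\begin{lem}\label{lem_dualizing}
\begin{enumerate}
\item Let $B$ be a local ring of $Z$ at a point of the special fiber, and suppose that $B$ is a discrete valuation ring with uniformizer $\varpi$. For all $g_1,\dots,g_m\in L^*$,
$$\pi^{-1}\varpi\dlog g_1\wedge\dots\wedge\dlog g_m\in\omega_{B/R}.$$
\item Let $W$ be a regular model of relative dimension $n$, and $I$ the ideal of $(W_0)_{\rm red}$. Then $\omega_{W/S}=\pi^{-1}I\,\Omega_W^n$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Write $\pi=u\varpi^e$ with $u$ a unit. Present $B$ as a quotient of a local ring $P$ of $R[U^{\pm1},T,Y_1,\dots,Y_s]$, with $U\mapsto u$ and $T\mapsto\varpi$. Both rings are regular, so the kernel is generated by a part $t_1,\dots,t_N$ of a regular system of parameters. The element $UT^e-\pi$ lies in the kernel and not in $\mathfrak m_P^2$, so we may take it to be $t_1$. A form $\beta\in\Omega^m_{L/K}$ lies in $\omega_{B/R}$ exactly when
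$$dt_1\wedge\dots\wedge dt_N\wedge\beta\in\Omega^{N+m}_{P/R}\otimes_PB.$$
The module $M=\Omega^1_{P/R}(\log T)\otimes_PB$ is free of rank $N+m$, and $\det M=\varpi^{-1}\Omega^{N+m}_{P/R}\otimes_PB$. Each $\dlog g_i$ lifts to $M$, and $dt_1=\pi\dlog(UT^e)$ in $M$. Hence
$$dt_1\wedge\dots\wedge dt_N\wedge\dlog g_1\wedge\dots\wedge\dlog g_m\in\pi\det M,$$
which proves (1).

(2) Both sides are line bundles and they agree on $W_K$. So it suffices to compare them at the local ring $B$ of a generic point of $W_0$. In the notation above, with $m=n$, the stalk of $\Omega_W^1$ is the quotient of $M$ by $\dlog(UT^e),dt_2,\dots,dt_N$. It is free of rank $n$, so these $N$ elements are part of a basis of $M$. Thus wedging with $dt_1\wedge\dots\wedge dt_N$ maps the stalk of $\Omega_W^n$ onto $\pi\det M$. It maps $\omega_{B/R}$ onto $\varpi\det M$, and (2) follows.
\end{proof}

\end{document}
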